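\documentclass[11pt, oneside]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Hierarchical and Incremental Clustering:\\ the Factor 8 Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of computing nested clusterings of a metric space whose maximum cluster diameter is close to optimal for every number of clusters. Polynomial-time algorithms with ratio $8$ have been known since 1997, while hierarchies with ratio $3+2\sqrt2\approx 5.83$ always exist. We prove that no polynomial-time algorithm has a ratio below $8$ unless $\mathrm{P}=\mathrm{NP}$. More precisely, when all distances lie in $[1,\rho]$, we determine the exact threshold of approximability as a function of $\rho$. It is given by the polynomials that describe optimal search on a bounded line. The same thresholds hold for \emph{incremental clustering}, where the points arrive one at a time. For randomized algorithms, we show that the known ratio $2e$ is optimal in polynomial time unless $\mathrm{NP}=\mathrm{RP}$, and that the optimal ratio for hierarchies without a time bound is $3.5911\ldots$
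\end{abstract}

\section{Introduction}
\label{section introduction}

A data set is often summarized by a hierarchy of clusterings, so that it can be viewed at any level of detail. A basic question is how good all the levels can be at once. We study it for the maximum diameter, the objective that underlies complete linkage.

Let $(X,d)$ be a finite metric space. A \emph{$k$-clustering} is a partition of $X$ into at most $k$ clusters. Its \emph{cost} is the largest diameter of a cluster, and $\OPT_k$ is the least cost of a $k$-clustering. A \emph{hierarchy} is a sequence $\C_{|X|},\ldots,\C_1$ in which $\C_k$ is a $k$-clustering and $\C_{k+1}$ refines $\C_k$. An algorithm has \emph{ratio} $R$ if its hierarchy always satisfies
$$\cost(\C_k)\leq R\cdot\OPT_k \qquad (1\leq k\leq |X|).$$
In the \emph{incremental} problem, the input starts with $k$, and the points then arrive one at a time. The algorithm maintains a $k$-clustering. It may merge clusters but may never split one. Its cost is compared with $\OPT_k$ for the points seen so far. For a randomized algorithm, in either problem, the input is fixed in advance and the cost is replaced by its expectation.

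For a single value of $k$, ratio $2$ is achievable in polynomial time, and nothing better is achievable unless $\mathrm{P}=\mathrm{NP}$~\cite{gonzalez,hs}. Charikar et al.~\cite{ccfm} introduced the incremental problem in 1997. Their \emph{Doubling} algorithm runs in polynomial time and has ratio $8$, or $2e$ when randomized. Given minimum clique partitions, which are NP-hard to compute, they obtain $6$ and $3/\ln 2\approx4.33$. Their lower bounds are $1+\sqrt2$ for deterministic algorithms and $2$ for randomized ones. Dasgupta and Long~\cite{dl} obtained the ratios $8$ and $2e$ for hierarchies. Das and Kenyon-Mathieu~\cite{dk} showed that the algorithms of these two papers are essentially the same, and that their analysis is tight.

The work closest to ours is that of Arutyunova and R\"oglin~\cite{ar}. They proved that the best ratio for hierarchies, when running time is ignored, is exactly $3+2\sqrt2$ (see also Bock~\cite{bock}). Their upper bound starts from optimal clusterings, so it does not give an efficient algorithm. We know of no result that achieves or excludes, in polynomial time, any ratio between $3+2\sqrt2$ and $8$. Can the factor $8$ be improved? Can the factor $2e$?

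All of these algorithms merge clusters along a geometric sequence of distance thresholds. This relates them to online bidding~\cite{ckny,lnrw} and to searching on a line. For the latter problem, Bose, De Carufel and Durocher~\cite{bdd} found the exact optimal strategy when the distance to the target is known to lie in a given interval. They make all the worst cases equal, which yields a linear recurrence. The recurrence is solved by generalized Fibonacci polynomials, whose roots are known explicitly. This suggests a finer question. Call a metric space \emph{$\rho$-bounded} if the distance between any two distinct points lies in $[1,\rho]$. What is the best polynomial-time ratio on $\rho$-bounded spaces?

\subsection{Overview of Results}

We answer these three questions. The polynomials of~\cite{bdd} are
\begin{equation}
\label{eqn def p}
p_{-1}(x)=1,\qquad p_0(x)=x,\qquad p_i(x)=x\bigl(p_{i-1}(x)-p_{i-2}(x)\bigr)\quad(i\geq1).
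\end{equation}
For $n\geq0$, let
$$\alpha_n=4\cos^2\!\left(\frac{\pi}{n+2}\right),\qquad \rho_n=2\,\alpha_{n+1}^{(n+3)/2},$$
so that $\rho_0=2$, $\rho_1=8$, $\rho_2\approx22.18$ and $\rho_3=54$. Throughout, $\rho>2$ is a fixed rational number. If $\rho_n\leq\rho<\rho_{n+1}$, we define
\begin{equation}
\label{eqn def R}
R(\rho)=2a,\qquad\text{where $a\in[\alpha_{n+1},\alpha_{n+2})$ satisfies $2a\,p_n(a)=\rho$.}
\end{equation}
Algorithm~\ref{algorithm} has ratio $R(\rho)$ on $\rho$-bounded spaces. It is the algorithm of~\cite{ccfm,dl}, with the powers of two replaced by the values $p_i(a)$.

\begin{algorithm}
\caption{Hierarchical Clustering of a Bounded Metric Space}
\label{algorithm}
\begin{algorithmic}[1]
\REQUIRE A $\rho$-bounded metric space $X$, with $n$ and $a$ as in~\eqref{eqn def R}.
\ENSURE A hierarchy with ratio at most $R(\rho)$.
\STATE Let $Z_{-1}=X$, and let $\Q_{-1}$ be the partition into singletons.
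\FOR{$0\leq i\leq n$}
\STATE $b_i=p_i(a)$
\STATE Let $Z_i$ be a maximal subset of $Z_{i-1}$ whose pairwise distances exceed $b_i$.
\STATE Obtain $\Q_i$ from $\Q_{i-1}$ by merging the cluster of each $z\in Z_{i-1}\setminus Z_i$ into the cluster of a point of $Z_i$ within distance $b_i$ of $z$.
\ENDFOR
\STATE $\Q_{n+1}=\{X\}$
\RETURN for each $k$, the first of $\Q_{-1},\ldots,\Q_{n+1}$ that has at most $k$ clusters.
\end{algorithmic}
\end{algorithm}

Our main result is that no polynomial-time algorithm has a ratio below $R(\rho)$ on $\rho$-bounded spaces unless $\mathrm{P}=\mathrm{NP}$. Since
$$R(\rho)=8-\frac{8\pi^2+o(1)}{(\log_2\rho)^2},$$
the factor $8$ is optimal. The proof builds a metric space in which \emph{every} hierarchy pays as if it had followed some sequence of thresholds. The construction has polynomial size only for a bounded range of distances, which is the setting that the method of~\cite{bdd} solves exactly.

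Reading a numerical sequence off a hierarchy is also the plan of~\cite{ar}, and the link between diameters and clique partitions goes back to~\cite{gonzalez}. What is new is a space that poses a hard clique partition problem at every scale simultaneously, together with a counting argument that adds up the losses across scales.

Section~\ref{section thresholds} analyzes sequences of thresholds, and Section~\ref{section hardness} proves the hardness result. Sections~\ref{section incremental} and~\ref{section randomized} treat incremental and randomized algorithms. Table~\ref{table} lists the resulting ratios. All our results concern the diameter. The corresponding polynomial-time question for the radius remains open.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
 & hierarchical & incremental\\\hline
deterministic, polynomial time & $\mathbf{8}$ & $\mathbf{8}$\\
randomized, polynomial time & $\mathbf{2e}$ & $\mathbf{2e}$\\
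deterministic, no time bound & $3+2\sqrt2$~\cite{ar} & $[\mathbf{3+2\sqrt2},\ 6]$\\
randomized, no time bound & $\math{3.5911\ldots}$ & $[\mathbf{3.5911\ldots},\ 3/\ln2]$
\end{tabular}
\caption{Optimal ratios. The lower bounds in bold are proved here. The first row assumes $\mathrm{P}\neq\mathrm{NP}$ and the second assumes $\mathrm{NP}\neq\mathrm{RP}$. The upper bounds $8$, $2e$, $6$ and $3/\ln 2$ are from~\cite{ccfm,dl}.\label{table}}
\end{table}

\section{Clustering with a Sequence of Thresholds}
\label{section thresholds}

Suppose that Algorithm~\ref{algorithm} is run with arbitrary thresholds $1=b_{-1}\leq b_0\leq\cdots\leq b_n$. Each cluster of $\Q_i$ contains one point of $Z_i$, its \emph{centre}. By induction, every point is within distance $b_0+\cdots+b_i$ of its centre. If the algorithm returns $\Q_i$ for $k$, with $i\geq0$, then $Z_{i-1}$ has more than $k$ points. Their pairwise distances are at least $b_{i-1}$, so $\OPT_k\geq b_{i-1}$. Hence the ratio is at most the largest of the numbers
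\begin{equation}
\label{eqn ratios}
\frac{2(b_0+\cdots+b_i)}{b_{i-1}}\quad(0\leq i\leq n)\qquad\text{and}\qquad\frac{\rho}{b_n}.
\end{equation}

If $n=0$, these numbers are $2b_0$ and $\rho/b_0$, and making them equal gives the ratio $\sqrt{2\rho}$. If $n=1$, making them equal gives $b_1=b_0(b_0-1)$ and $2b_0^2(b_0-1)=\rho$. Both choices give the ratio $4$ at $\rho=8$, which is where a second threshold starts to help. The general case is as follows.

\begin{theorem}\
\label{theorem thresholds}
\begin{enumerate}
\item For every $\rho>2$, there is exactly one pair $(n,a)$ as in~\eqref{eqn def R}, and $R(\rho)>2$.
\item Algorithm~\ref{algorithm} runs in polynomial time and has ratio at most $R(\rho)$.
\item We have $R(\rho)=8-(8\pi^2+o(1))/(\log_2\rho)^2$ as $\rho\to\infty$.
\end{enumerate}
\end{theorem}

The proof rests on the next proposition. Its content is essentially in~\cite{bdd}, and we include a short derivation.

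\begin{proposition}\
\label{proposition polynomials}
\begin{enumerate}
\item\label{item sum} For all $i\geq0$, we have $p_0(x)+\cdots+p_i(x)=x\,p_{i-1}(x)$.
\item\label{item monotone} If $x\in[\alpha_{n+1},\alpha_{n+2}]$, then $1\leq p_0(x)\leq\cdots\leq p_n(x)$ and $p_{n+1}(x)\leq p_n(x)$.
\item\label{item envelope} Setting $F(x)=p_n(x)$ on each interval $[\alpha_{n+1},\alpha_{n+2}]$ defines a continuous, strictly increasing function on $[1,4)$. Moreover, $2\alpha_{n+1}F(\alpha_{n+1})=\rho_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first statement follows from~\eqref{eqn def p} by induction. Write $x=4\cos^2\varphi$ with $0<\varphi\leq\pi/3$. Another induction gives
$$p_i(x)=x^{(i+1)/2}\,\frac{\sin((i+2)\varphi)}{\sin\varphi}.$$
By~\eqref{eqn def p}, the difference $p_{i+1}(x)-p_i(x)=p_{i+2}(x)/x$ has the sign of $\sin((i+4)\varphi)$. If $x\in[\alpha_{n+1},\alpha_{n+2}]$, then $\pi/(n+4)\leq\varphi\leq\pi/(n+3)$. So this sine is nonnegative for $-1\leq i<n$ and nonpositive for $i=n$. This proves the second statement.

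At $x=\alpha_{n+2}$, the sine for $i=n$ vanishes. Hence $p_n$ and $p_{n+1}$ agree there, and $F$ is well defined and continuous. We have
$$\frac{\sin((n+2)\varphi)}{\sin\varphi}=2^{n+1}\prod_{s=1}^{n+1}\left(\cos\varphi-\cos\frac{s\pi}{n+2}\right).$$
On our interval, every factor is positive and increases with $x$. Thus $F$ is strictly increasing. Finally, at $x=\alpha_{n+1}$ we have $\sin((n+2)\varphi)=\sin\varphi$, so $F(\alpha_{n+1})=\alpha_{n+1}^{(n+1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem thresholds}]
The quantity $\cos^m(\pi/m)$ increases with $m\geq3$ and equals $1/8$ at $m=3$. Since $\rho_n=2^{n+4}\cos^{n+3}(\pi/(n+3))$, we get
\begin{equation}
\label{eqn rho n}
2^{n+1}\leq\rho_n<2^{n+4}.
\end{equation}
By Proposition~\ref{proposition polynomials}-\ref{item envelope}, the function $2xF(x)$ therefore increases continuously from $2$ to infinity on $[1,4)$. The number $a$ is the unique solution of $2aF(a)=\rho$, and $a>1$.

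With $b_i=p_i(a)$, the thresholds are nondecreasing, and all the numbers in~\eqref{eqn ratios} equal $2a$ by Proposition~\ref{proposition polynomials}-\ref{item sum}. The thresholds are fixed algebraic numbers, so they can be compared with rational distances in polynomial time.

Finally, $n=\log_2\rho+O(1)$ by~\eqref{eqn rho n}, and
$$8\cos^2\!\left(\frac{\pi}{n+3}\right)\leq R(\rho)<8\cos^2\!\left(\frac{\pi}{n+4}\right).$$
The third statement follows.
\end{proof}

We will also need the converse: no sequence that obeys the same constraints goes beyond $F(x)$. This is the maximal reach problem, as solved in~\cite{bdd}.

\begin{lemma}
\label{lemma reach}
Let $1\leq x<4$, $r\geq-1$ and $b_{-1}=1$. If $0<b_0<\cdots<b_r$ and $b_0+\cdots+b_i\leq x\,b_{i-1}$ for all $0\leq i\leq r$, then $b_r\leq F(x)$.
\end{lemma}

\begin{proof}
Take $n$ with $x\in[\alpha_{n+1},\alpha_{n+2}]$, and write $p_i$ for $p_i(x)$. Let $u_i=(b_0+\cdots+b_i)/b_i$ and, for $i\leq n$, let $u_i^*=(p_0+\cdots+p_i)/p_i$. In particular, $u_{-1}=u^*_{-1}=0$. For $-1\leq i<r$, the hypothesis gives
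$$0<\frac{b_{i+1}}{b_i}\leq x-u_i\qquad\text{and hence}\qquad u_{i+1}=1+\frac{u_ib_i}{b_{i+1}}\geq\frac{x}{x-u_i}.$$
By Proposition~\ref{proposition polynomials}-\ref{item sum}, we have $p_{i+1}/p_i=x-u_i^*$ for $i\leq n$, and $u^*_{i+1}=x/(x-u_i^*)$ for $i<n$. By induction, $u_i\geq u_i^*$ and $b_i\leq p_i$ for all $i\leq\min\{r,n\}$.

If $r>n$, then $b_{n+1}/b_n\leq x-u_n^*=p_{n+1}/p_n\leq1$, a contradiction. So $r\leq n$, and $b_r\leq p_r\leq p_n=F(x)$.
\end{proof}

\section{Hardness of Clustering a Bounded Metric Space}
\label{section hardness}

An algorithm need not use thresholds at all. The next theorem says that, in polynomial time, it gains nothing by avoiding them.

\begin{theorem}
\label{theorem hardness}
Let $\rho>2$ and $R<R(\rho)$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm for hierarchical clustering has ratio $R$ on $\rho$-bounded spaces. In particular, unless $\mathrm{P}=\mathrm{NP}$, none has a ratio below $8$ on all metric spaces.
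\end{theorem}

We reduce from the gap problem of Feige and Kilian~\cite{fk}, whose reduction was made deterministic by Zuckerman~\cite{zuckerman}. We state it for the complement graph.

\begin{theorem}[\cite{fk,zuckerman}]
\label{theorem gap}
For every $\varepsilon>0$, it is NP-hard to distinguish graphs on $N_0$ vertices that can be partitioned into at most $N_0^\varepsilon$ cliques from graphs on $N_0$ vertices in which every clique has at most $N_0^\varepsilon$ vertices.
\end{theorem}

Fix $\rho$ and rational numbers $1=\delta_1<\cdots<\delta_L$. We call $1,\ldots,L$ the \emph{levels}. A \emph{schedule} is a set $J=\{j_0<\cdots<j_r\}$ of levels with $j_r=L$. Given a schedule, we write $j_{-1}=0$ and $b_i=\delta_{j_i}$ for $i\geq 0$. For $\theta\in\{1,2\}$ and a level $\ell$, let
$$\Phi_\theta(J,\ell)=2(b_0+\cdots+b_{i-1})+\theta\,b_i,\qquad\text{where $j_{i-1}<\ell\leq j_i$.}$$
For $\theta=2$, this is the bound on the diameter that we used in Section~\ref{section thresholds}. We also fix the constants
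$$h=\lceil\rho\rceil\qquad\text{and}\qquad c_j=(13h)^{j-1}\quad(1\leq j\leq L).$$

\begin{proposition}
\label{proposition space}
Let $G$ be a graph with a prime number $N$ of vertices, and let $\tau\geq1$ be an integer such that $t=\tau^{c_L}$ satisfies
\begin{equation}
\label{eqn size}
t\,(2Lt^L)^L\leq N.
\end{equation}
In time polynomial in $N$, one can construct a $\rho$-bounded space $X$ and integers $k_1>\cdots>k_L$ with the following properties.
\begin{enumerate}
\item\label{item yes} If $G$ can be partitioned into at most $\tau$ cliques, then $\OPT_{k_\ell}\leq\delta_\ell$ for every level $\ell$.
\item\label{item no} Let $\theta=1$, or let $\theta=2$ and suppose that $G$ has no clique with more than $\tau$ vertices. Then, for every hierarchy of $X$, there is a schedule $J$ such that
$$\cost(\C_{k_\ell})\geq\min\{\rho,\Phi_\theta(J,\ell)\}\qquad\text{for every level $\ell$.}$$
\end{enumerate}
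\end{proposition}

We first describe $X$. It is made of copies of powers of $G$, glued together in a way that looks locally like a tree.

Identify the vertices of $G$ with the field $\mathbb{F}_N$. Let $V_j=\mathbb{F}_N^{c_j}$ and $m_j=|V_j|=N^{c_j}$. Let $G_j$ be the graph on $V_j$ in which two distinct vectors are adjacent if, in every coordinate, they are equal or adjacent in $G$. A product of cliques of $G$ is a clique of $G_j$, and a clique of $G_j$ projects to a clique in each coordinate. Hence, if $G$ has a partition into at most $\tau$ cliques, then $G_j$ has a partition into at most $t$ cliques. If every clique of $G$ has at most $\tau$ vertices, then every clique of $G_j$ has at most $t$.

For the gluing, we use a truncated form of the classical embedding of Magnus~\cite{magnus}. Let $A$ be the tensor algebra of $V_1\oplus\cdots\oplus V_L$, modulo the ideal generated by the spaces $V_j\otimes V_j$ and by all tensors of degree greater than $3h$. As a vector space, $A$ is the direct sum of the spaces $V_{i_1}\otimes\cdots\otimes V_{i_s}$ with $0\leq s\leq3h$ and no two consecutive indices equal. Its dimension does not depend on $N$.

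Let $X$ be the set of elements of $A$ with constant term $1$. It is a group under multiplication, and $|X|$ is a fixed power of $N$. Since $(1+v)(1+v')=1+v+v'$ for $v,v'\in V_j$, the set $1+V_j$ is a subgroup. Its left cosets are the \emph{$j$-blocks}. We choose a representative $x$ in each $j$-block, and make the block a copy of $G_j$ by identifying $x(1+v)$ with $v$.

Let $I$ be the bipartite incidence graph between points and blocks. We claim that
\begin{equation}
\label{eqn girth}
\text{every cycle of $I$ contains more than $3h$ blocks.}
\end{equation}
Indeed, each point lies in exactly one block of each level, so consecutive blocks on a cycle have different levels. A cycle with $s\leq3h$ blocks would therefore give $(1+v_1)\cdots(1+v_s)=1$, where the $v_i$ are nonzero and consecutive ones come from different spaces. But the component of degree $s$ of this product is $v_1\otimes\cdots\otimes v_s\neq0$.

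A \emph{step of level $j$} joins two distinct points of a $j$-block. Its length is $\delta_j$ if they are adjacent in the copy of $G_j$, and $2\delta_j$ otherwise. Let $d(x,y)$ be the minimum of $\rho$ and the length of a shortest sequence of steps from $x$ to $y$. This is a $\rho$-bounded metric. Finally, let
$$k_j=t\,|X|/m_j.$$

Next we record the local structure of $X$. Let $K\subseteq X$ have diameter less than $\rho$, and fix $x_0\in K$. By~\eqref{eqn girth}, the ball of radius $2h$ around $x_0$ in $I$ is a tree, which we denote by $T_K$. It contains $K$, because every step has length at least $1$. For points $x,y$ of $T_K$, the path between them in $T_K$ consists of at most $2h$ steps. Let $D(x,y)$ be its length. Then
\begin{equation}
\label{eqn tree metric}
d(x,y)=D(x,y)\qquad(x,y\in K).
\end{equation}
To see this, take a shortest sequence from $x$ to $y$ with as few steps as possible. It repeats no point. It repeats no block either, since two steps in one block are together at least as long as any single step in it. So it is a path of $I$ with fewer than $h$ blocks, and by~\eqref{eqn girth} it is the path in $T_K$.

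Removing a block $B$ from $T_K$ leaves one component for each point $w\in B$, the \emph{branch of $B$ at $w$}. Removing all blocks of level greater than $j$ splits the points of $T_K$ into \emph{$j$-classes}. The $0$-classes are singletons, and there is one $L$-class. For $j\geq1$, at most $m_1+\cdots+m_j\leq m_j^2$ points are within one step of level at most $j$ of a given point. Hence a $j$-class has at most $U_j$ points, where
$$U_0=1\qquad\text{and}\qquad U_j=m_j^{4h}\quad(j\geq1).$$
We have $4h(c_j+c_1+\cdots+c_j)\leq12hc_j\leq c_{j+1}-1$, and $m_1=N$. Therefore,
\begin{equation}
\label{eqn growth}
m_{j+1}\geq N\cdot U_j\cdot U_1\cdots U_j\qquad(0\leq j<L).
\end{equation}

A nonempty set $W\subseteq K$ is a \emph{$(j,\sigma)$-bundle} if it lies in one $j$-class and, for every point $v$ of $T_K$, some $y\in W$ has $D(v,y)\geq\sigma$. A singleton is a $(0,0)$-bundle. The following lemma says what happens when many bundles end up in one cluster.

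\begin{lemma}
\label{lemma merge}
Let $\theta$ be as in Proposition~\ref{proposition space}-\ref{item no}, and let $0\leq j<j'\leq L$. Suppose that $W_0,\ldots,W_t\subseteq K$ are $(j,\sigma)$-bundles that lie in the same $j'$-class and in pairwise distinct $(j'-1)$-classes. Then the union of some two of them is a $(j',\sigma+\delta_{j'})$-bundle of diameter at least $2\sigma+\theta\delta_{j'}$.
\end{lemma}

\begin{proof}
Choose $z_s\in W_s$ for each $s$. The path between any two of these points has at least one step of level $j'$. We claim that, on one of these paths, the steps of level $j'$ have total length at least $\theta\delta_{j'}$.

This is clear if $\theta=1$, or if some path has two such steps. So suppose that $\theta=2$ and that every path has exactly one. Let $B$ be the $j'$-block on the path from $z_0$ to $z_1$, and let $w_s\in B$ be such that $z_s$ is in the branch of $B$ at $w_s$. Since $w_0\neq w_1$, each $w_s$ differs from $w_0$ or from $w_1$. Hence the path from $z_s$ to $z_0$ or to $z_1$ passes through $w_s$ and then through $B$. As $B$ is its only $j'$-block, $z_s$ and $w_s$ lie in the same $(j'-1)$-class. It follows that $w_0,\ldots,w_t$ are distinct. The graph $G_{j'}$ has no clique with $t+1$ vertices, so some $w_s$ and $w_{s'}$ are not adjacent. The path from $z_s$ to $z_{s'}$ then contains a step of level $j'$ and length $2\delta_{j'}$. This proves the claim.

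Let $W$ and $W'$ be the two bundles given by the claim. On the path from the chosen point of $W$ to that of $W'$, let the first step of level $j'$ go from $w$ to $w''$ in a block $B$. Let the last one end at $w'$ in a block $B'$. A bundle lies in a $j$-class, and hence in a single branch of every $j'$-block. So $W$ lies in the branch of $B$ at $w$, and $W'$ lies in the branch of $B'$ at $w'$. Choose $y\in W$ with $D(w,y)\geq\sigma$, and $y'\in W'$ with $D(w',y')\geq\sigma$. Then
$$D(y,y')=D(y,w)+D(w,w')+D(w',y')\geq2\sigma+\theta\delta_{j'},$$
and~\eqref{eqn tree metric} gives the bound on the diameter.

The set $W\cup W'$ lies in one $j'$-class. Let $v$ be a point of $T_K$. If $v$ is not in the branch of $B$ at $w$, then $D(v,y)\geq\delta_{j'}+D(w,y)\geq\delta_{j'}+\sigma$. Otherwise, $v$ is not in the branch of $B$ at $w''$, which contains $W'$. The same argument then applies to a point of $W'$ at distance at least $\sigma$ from $w''$.
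\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition space}]
The construction takes polynomial time because $|X|$ is a fixed power of $N$. For the first statement, partition each of the $|X|/m_\ell$ blocks of level $\ell$ into at most $t$ cliques. This is a $k_\ell$-clustering of cost at most $\delta_\ell$.

For the second statement, note that $\cost(\C_{k_\ell})$ is nondecreasing in $\ell$. If it equals $\rho$ for every $\ell$, any schedule will do. Otherwise, let $\ell^*$ be the largest level at which it is less than $\rho$. Fix a tree $T_K$ for each cluster $K$ of $\C_{k_{\ell^*}}$. For $\ell\leq\ell^*$, each cluster of $\C_{k_\ell}$ lies in one such $K$, and its classes and bundles are taken in $T_K$.

Let $\beta=2Lt^L$. We construct levels $j_0<j_1<\cdots$ and families $\W_{-1},\W_0,\ldots$, stopping as soon as $j_i\geq\ell^*$. With $j_{-1}=0$ and $\sigma_i=\delta_{j_0}+\cdots+\delta_{j_i}$, they will satisfy the following conditions.
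\begin{enumerate}
\item[(a)] $\W_i$ is a family of pairwise disjoint $(j_i,\sigma_i)$-bundles.
\item[(b)] $|\W_i|\geq|X|/(\beta^{j_i}U_1\cdots U_{j_i})$.
\item[(c)] If $i\geq0$, each bundle of $\W_i$ has diameter at least $2\sigma_{i-1}+\theta\delta_{j_i}$ and lies in a cluster of $\C_{k_\ell}$, where $\ell=j_{i-1}+1$.
\end{enumerate}
We start with $\sigma_{-1}=0$ and the family $\W_{-1}$ of all singletons.

Suppose that $\W_i$ is given and that $j=j_i<\ell^*$. Each bundle of $\W_i$ lies in a cluster of $\C_{k_{j+1}}$. Let $C$ be a cluster of $\C_{k_{j+1}}$ that contains at least one of them. For $s\geq j$, let $\nu_s$ be the number of $s$-classes that contain a bundle of $\W_i$ lying in $C$. Since $\nu_L=1$, there is a smallest $s\geq j$ with $\nu_s\leq t^{L-s}$. We call it the \emph{type} of $C$. The bundles are disjoint and nonempty, so
\begin{equation}
\label{eqn type}
\text{a cluster of type $s$ contains at most $t^LU_s$ bundles of $\W_i$.}
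\end{equation}

There are at most $k_{j+1}$ clusters. By~\eqref{eqn type} and~\eqref{eqn growth}, those of type $j$ together contain at most
$$k_{j+1}t^LU_j=\frac{t^{L+1}U_j|X|}{m_{j+1}}\leq\frac{t^{L+1}|X|}{N\,U_1\cdots U_j}\leq\frac{|X|}{2\beta^jU_1\cdots U_j}\leq\frac{|\W_i|}{2}$$
bundles. The second inequality uses $N\geq t\beta^L$, which is~\eqref{eqn size}, and $j\leq L-1$. Hence there is a type $j'>j$ whose clusters together contain at least $|\W_i|/(2L)$ bundles. By~\eqref{eqn type}, there are at least $|\W_i|/(\beta U_{j'})$ clusters of type $j'$.

In each of these clusters, the minimality of $j'$ gives
$$\nu_{j'-1}>t^{L-j'+1}\geq t\,\nu_{j'}.$$
So the cluster contains $t+1$ bundles of $\W_i$ that lie in one $j'$-class and in distinct $(j'-1)$-classes. Lemma~\ref{lemma merge} turns two of them into a new bundle. Let $j_{i+1}=j'$, and let $\W_{i+1}$ consist of one such bundle from each cluster of type $j'$. Conditions (a), (b) and (c) hold for $i+1$.

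Let $J$ consist of the levels $j_0,j_1,\ldots$ so constructed, together with $L$. Consider a level $\ell\leq\ell^*$, and take $i$ with $j_{i-1}<\ell\leq j_i$. The family $\W_i$ is nonempty by (b). By (c) and the monotonicity of the cost,
$$\cost(\C_{k_\ell})\geq2\sigma_{i-1}+\theta\delta_{j_i}=\Phi_\theta(J,\ell).$$
For $\ell>\ell^*$, the cost is $\rho$.
\end{proof}

The graphs of Theorem~\ref{theorem gap} can be made to fit the proposition. Choose $\varepsilon>0$ to be the reciprocal of an integer, with $\varepsilon c_L(L^2+1)\leq1/2$. Given a graph on $N_0$ vertices, find a prime $N$ with $N_0\leq N\leq2N_0$. Replace each of $N-N_0$ distinct vertices by two adjacent copies of itself, and call the result $G$. This preserves the least number of cliques in a partition, and at most doubles the size of the largest clique. With $\tau=\lfloor2N_0^\varepsilon\rfloor$, the left side of~\eqref{eqn size} is $O(N_0^{1/2})$. So~\eqref{eqn size} holds for all large $N_0$, and we obtain the following.
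\begin{equation}
\label{eqn promise}
\parbox{0.85\textwidth}{For pairs $(G,\tau)$ satisfying~\eqref{eqn size}, it is NP-hard to distinguish the case where $G$ has a partition into at most $\tau$ cliques (a \emph{yes-instance}) from the case where $G$ has no clique with more than $\tau$ vertices (a \emph{no-instance}).}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem hardness}]
Let $R(\rho)=2a$. Since $R(\rho)>2$, we may assume that $R$ is rational and $R\geq2$. Choose a rational $\eta>0$ such that $x=R(1+\eta)/2$ is less than $a$. Then $1\leq x<4$ and $2xF(x)<2aF(a)=\rho$. Let $\delta_\ell=(1+\eta)^{\ell-1}$, and choose $L$ with $\delta_L\geq\rho$.

Suppose that a polynomial-time algorithm has ratio $R$. Given $(G,\tau)$, we run it on the space of Proposition~\ref{proposition space} and test whether
\begin{equation}
\label{eqn test}
\cost(\C_{k_\ell})\leq R\,\delta_\ell\qquad\text{for every level $\ell$.}
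\end{equation}
A yes-instance passes the test by Proposition~\ref{proposition space}-\ref{item yes}.

Suppose that a no-instance passes the test. Let $J$ be the schedule given by Proposition~\ref{proposition space}-\ref{item no} with $\theta=2$. Let $b_0<\cdots<b_r$ be its thresholds, and let $b_{-1}=1$. For $0\leq i\leq r$, the level $\ell=j_{i-1}+1$ satisfies $\delta_\ell\leq(1+\eta)b_{i-1}$. So~\eqref{eqn test} gives
$$\min\{\rho,\ 2(b_0+\cdots+b_i)\}\leq2x\,b_{i-1}\qquad(0\leq i\leq r).$$
Since $b_r\geq\rho$, there is a first index $i$ with $2(b_0+\cdots+b_i)\geq\rho$. Lemma~\ref{lemma reach} applies to $b_0,\ldots,b_{i-1}$ and gives $b_{i-1}\leq F(x)$. But then $\rho\leq2x\,b_{i-1}\leq2xF(x)<\rho$, a contradiction.

The test therefore solves the problem in~\eqref{eqn promise}, and $\mathrm{P}=\mathrm{NP}$. The last statement of the theorem follows because $R(\rho)\to8$.
\end{proof}

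\section{Incremental Clustering}
\label{section incremental}

We now turn to points that arrive one at a time. Here, polynomial time means polynomial in $k$ and in the size of the input seen so far. Our lower bounds allow any number of merges per arrival.

\begin{theorem}\
\label{theorem incremental}
\begin{enumerate}
\item On $\rho$-bounded spaces, some polynomial-time incremental algorithm has ratio $R(\rho)$, and none has a smaller ratio unless $\mathrm{P}=\mathrm{NP}$. In particular, unless $\mathrm{P}=\mathrm{NP}$, the Doubling algorithm is optimal among deterministic polynomial-time algorithms on general metric spaces.
\item Every deterministic incremental algorithm, whatever its running time, has ratio at least $3+2\sqrt2$.
\end{enumerate}
\end{theorem}

The lower bounds come from a simple padding argument.

\begin{lemma}
\label{lemma padding}
An incremental algorithm with ratio $R$ on $\rho$-bounded spaces gives a hierarchical algorithm with ratio $R$ on $\rho$-bounded spaces. This holds for deterministic and for randomized algorithms, and it preserves polynomial running time.
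\end{lemma}

\begin{proof}
Given $X$, run the incremental algorithm with $k=|X|$. Present the points of $X$, and then $k-1$ extra points, each at distance $\rho$ from every other point. The space remains $\rho$-bounded.

Consider the moment when $k-k'$ extra points have arrived, where $1\leq k'\leq k$. The optimal cost at this moment is at most $\OPT_{k'}$ for $X$, since the extra points can be left as singletons. If the algorithm has left all of them as singletons, let $\C_{k'}$ be its clustering restricted to $X$, which has at most $k'$ clusters. Otherwise its cost is $\rho$, and we let $\C_{k'}=\{X\}$. In both cases, $\cost(\C_{k'})$ is at most the cost of the algorithm. Merges are permanent, so the $\C_{k'}$ form a hierarchy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem incremental}]
The lower bounds follow from Lemma~\ref{lemma padding}, combined with Theorem~\ref{theorem hardness} for the first statement. For the second, combine it with the theorem of~\cite{ar} that, for every $R<3+2\sqrt2$, some finite metric space has no hierarchy with ratio $R$.

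For the upper bound, we use the Doubling algorithm with the thresholds $b_i=p_i(a)$. It goes through stages $-1,0,\ldots,n+1$. In stage $i\leq n$, a new point joins the cluster of a centre within distance $b_i$ if $i\geq0$ and there is such a centre. Otherwise it becomes a new centre. While there are more than $k$ centres, we advance to the next stage and merge as in lines 4 and 5 of Algorithm~\ref{algorithm}. In stage $n+1$, all points form one cluster.

In stage $i\leq n$, the centres are pairwise at distance at least $b_i$, and every point is within distance $b_0+\cdots+b_i$ of its centre. Stage $i\geq 0$ is entered only when there are $k+1$ centres in stage $i-1$, so $\OPT_k\geq b_{i-1}$ from then on. The ratio is thus bounded by the numbers in~\eqref{eqn ratios}, which all equal $R(\rho)$.
\end{proof}

\section{Randomized Algorithms}
\label{section randomized}

Proposition~\ref{proposition space} gives one schedule that is valid for all levels at once. This lets us average over the levels. For $\theta\in\{1,2\}$, let
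$$R_\theta=\min_{q>1}\frac{\theta(q-1)+2}{\ln q}.$$
Then $R_2=2e$, and $R_1=3.5911\ldots$ is the solution of $q\ln q=q+1$.

\begin{theorem}\
\label{theorem randomized}
\begin{enumerate}
\item Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm, hierarchical or incremental, has a ratio below $2e$.
\item Without a time bound, the optimal randomized ratio for hierarchical clustering is exactly $R_1$, and no randomized incremental algorithm has a ratio below $R_1$.
\end{enumerate}
\end{theorem}

The next lemma uses the distribution that is standard in lower bounds for linear search and online bidding (see~\cite{bn,ckny}).

\begin{lemma}
\label{lemma distribution}
Let $\theta\in\{1,2\}$ and $0<R<R_\theta$. There are rational numbers $1=\delta_1<\cdots<\delta_L$ with $L\geq2$, a random level $\ell$ with rational probabilities, and a rational number $\gamma$, such that every schedule $J$ satisfies
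$$R\cdot\E[\delta_\ell]<\gamma\leq\E[\Phi_\theta(J,\ell)].$$
\end{lemma}

\begin{proof}
Let $\eta>0$ be rational, with $R(1+\eta)<R_\theta$. Let $\delta_j=(1+\eta)^{j-1}$ and $H=\delta_L$. Let $Y\in[1,H]$ be a random variable with $\Pr[Y>y]=1/y$ for $1\leq y<H$, and let $\ell$ be the first level with $\delta_\ell\geq Y$. Then
$$\E[\delta_\ell]\leq(1+\eta)\,\E[Y]=(1+\eta)(1+\ln H).$$

Consider a schedule with thresholds $b_0<\cdots<b_r=H$. Let $b_{-1}=1$ and $q_i=b_i/b_{i-1}\geq1$. The term $b_i$ appears in $\Phi_\theta(J,\ell)$ with probability $1/b_{i-1}$. For $i<r$, it appears as one of the terms before the last with probability $1/b_i$. Hence
$$\E[\Phi_\theta(J,\ell)]=\sum_{i=0}^r\theta q_i+(2-\theta)r\geq\sum_{i=0}^r\bigl(\theta(q_i-1)+2\bigr)-1\geq R_\theta\sum_{i=0}^r\ln q_i-1=R_\theta\ln H-1.$$
For large $L$, this exceeds $R(1+\eta)(1+\ln H)$, and we choose $\gamma$ between the two.
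\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem randomized}]
By Lemma~\ref{lemma padding}, it suffices to prove the lower bounds for hierarchies. Suppose that an algorithm has ratio $R<R_\theta$. Take the data of Lemma~\ref{lemma distribution}, and let $\rho=2(\delta_1+\cdots+\delta_L)$, so that $\Phi_\theta(J,\ell)\leq\rho$ always. Run the algorithm on the space of Proposition~\ref{proposition space}, and let
$$\Psi=\sum_{j=1}^L\Pr[\ell=j]\cdot\cost(\C_{k_j}).$$
Under the hypothesis of Proposition~\ref{proposition space}-\ref{item yes}, we have $\E[\Psi]\leq R\cdot\E[\delta_\ell]<\gamma$. Under the hypothesis of Proposition~\ref{proposition space}-\ref{item no}, we have $\Psi\geq\gamma$ for every outcome.

For $\theta=2$, we accept $(G,\tau)$ if $\Psi<\gamma$. A no-instance is never accepted. By Markov's inequality, a yes-instance is accepted with probability at least $1-R\cdot\E[\delta_\ell]/\gamma$, which is a positive constant. By~\eqref{eqn promise}, a polynomial-time algorithm would give $\mathrm{NP}=\mathrm{RP}$.

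For $\theta=1$, take $\tau=1$ and let $G$ be a complete graph on a prime number $N\geq(2L)^L$ of vertices. Both hypotheses hold, which is a contradiction.

It remains to achieve $R_1$. We combine the clique partitions and the random offset of~\cite{ccfm}. Let $q>1$ attain the minimum that defines $R_1$, and let $b_i=q^{i+\xi}$ for $i\in\mathbb{Z}$, where $\xi$ is uniform in $[0,1)$. Start from singletons, at a threshold below the smallest distance. At threshold $b_i$, partition the current centres into as few sets of diameter at most $b_i$ as possible. Merge the clusters of each set, and keep one of its centres. The resulting clusters have diameter at most
$$b_i+2\sum_{s<i}b_s=\frac{q+1}{q-1}\,b_i,$$
and there are at most $k$ of them as soon as $b_i\geq\OPT_k$. For $k<|X|$, the first such threshold has expectation $\OPT_k\cdot(q-1)/\ln q$. So the expected cost is at most $\OPT_k\cdot(q+1)/\ln q=R_1\cdot\OPT_k$.
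\end{proof}

\section{Conclusion}

For the maximum diameter, the ratios $8$ and $2e$ are the best that polynomial time allows, under standard assumptions, for both hierarchical and incremental clustering. The gap between $3+2\sqrt2$ and $8$ has a simple explanation. With unlimited time, the last merge can follow a clique and costs one threshold. In polynomial time, it cannot be made to cost less than two. On $\rho$-bounded spaces, the deterministic threshold is obtained from the same polynomials as the optimal strategy for searching on a bounded line.

Two questions remain. The first concerns incremental algorithms without a time bound, whose deterministic ratio we have only placed between $3+2\sqrt2$ and $6$. The second concerns the maximum radius. For that objective, the best ratio without a time bound is $4$~\cite{ar}, and the polynomial-time ratio of~\cite{dl} is again $8$. Our reduction does not carry over, because it relies on large cliques being hard to find, whereas large balls are easy to find. We believe that this difference can be exploited, although we have no proof.

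\begin{conjecture}
For the maximum radius, some deterministic polynomial-time algorithm computes a hierarchy with ratio strictly less than $8$.
\end{conjecture}

\end{document}
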